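# Royden's theorem for asymptotic Teichmüller spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Kobayashi distance equals the asymptotic Teichmüller distance on the asymptotic Teichmüller space $AT(R)$ of every hyperbolic Riemann surface $R$. This follows from a lifting theorem: every holomorphic map from a bounded convex domain in $\mathbb C^d$ to $AT(R)$ lifts holomorphically to the Teichmüller space $T(R)$. Such lifts exist even though the projection $T(R)\to AT(R)$ need not have local holomorphic sections. The proof adapts the basic inequality method from the theory of best approximation by $M$-ideals.

## 1. Introduction

A basic question about a space of conformal structures is whether its complex structure determines its natural metric. For Teichmüller spaces it does, by theorems of Royden and Gardiner. The asymptotic Teichmüller space of a surface records only the deformations that remain visible outside every compact set, and it is related to the Teichmüller space much as the Calkin algebra is related to the bounded operators. We answer the question for this quotient.

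Throughout, $\mathbb D$ is the unit disc with the hyperbolic distance $\rho$, normalized by $\rho(0,r)=\tanh^{-1}r$, and $\mathbb D^*$ is its exterior in the Riemann sphere. We fix a Riemann surface $R=\mathbb D/\Gamma$, where $\Gamma$ is a torsion-free Fuchsian group, with covering map $q:\mathbb D\to R$. Closed hyperbolic balls in $R$ are compact. We identify $\Gamma$-invariant functions on $\mathbb D$ with functions on $R$. Such a function *vanishes at infinity* if, for each $\varepsilon>0$, its modulus is at most $\varepsilon$ almost everywhere outside some compact subset of $R$.

Let $\mu\in L^\infty(\mathbb D)$, and let $\phi$ be holomorphic on $\mathbb D^*$ with $\phi(z)=O(z^{-4})$ at $\infty$. For $\gamma\in\operatorname{Aut}\mathbb D$ and $a\in\mathbb D$, put
$$\gamma^*\mu=(\mu\circ\gamma)\,\overline{\gamma'}/\gamma',\qquad \gamma^*\phi=(\phi\circ\gamma)\,\gamma'^{\,2},\qquad e_a(\phi)=(1-|a|^2)^2\,\bar a^{-4}\,\phi(1/\bar a),$$
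with $e_0$ defined by continuity. Then $|e_a(\gamma^*\phi)|=|e_{\gamma(a)}(\phi)|$.

**Definition 1.1.** Let $L(R)$ be the space of $\mu\in L^\infty(\mathbb D)$ fixed by $\Gamma$, and let $M(R)$ be its open unit ball. Let $B(R)$ be the space of $\phi$ fixed by $\Gamma$ with $\|\phi\|=\sup_a|e_a(\phi)|<\infty$. The closed subspaces $L_0(R)$ and $B_0(R)$ consist of the elements for which $|\mu|$, respectively $a\mapsto|e_a(\phi)|$, vanishes at infinity. We write $\pi:B(R)\to B(R)/B_0(R)$ for the quotient map and $\|\mu\|_e=d(\mu,L_0(R))$.

For $\mu\in M(R)$, let $w^\mu(z)=z+O(1/z)$ be the quasiconformal map of the sphere with Beltrami coefficient $\mu$ on $\mathbb D$ and $0$ on $\mathbb D^*$. The *Bers projection* $\Phi(\mu)\in B(R)$ is the Schwarzian derivative of $w^\mu|_{\mathbb D^*}$. The *Teichmüller space* and the *asymptotic Teichmüller space* of $R$ are
$$T(R)=\Phi(M(R)),\qquad AT(R)=\pi(T(R)).$$

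Both are bounded domains in complex Banach spaces. The space $AT(R)$ was introduced by Gardiner and Sullivan [11] for $R=\mathbb D$, and by Earle, Gardiner and Lakic [6] in general, as the space of quasiconformal deformations modulo asymptotically conformal maps. Its identification, as a complex manifold, with the domain above is due to [6] and to Earle, Markovic and Saric [9].

**Definition 1.2** ([7]). Write $[\mu,\nu]=(\mu-\nu)/(1-\bar\nu\mu)$. The *Teichmüller distance* and the *asymptotic Teichmüller distance* are the metrics
$$d_T(\phi,\psi)=\inf\{\tanh^{-1}\|[\mu,\nu]\|_\infty:\ \Phi(\mu)=\phi,\ \Phi(\nu)=\psi\},$$
$$d_{AT}(x,y)=\inf\{\tanh^{-1}\|[\mu,\nu]\|_e:\ \pi\Phi(\mu)=x,\ \pi\Phi(\nu)=y\}.$$
The *Kobayashi distance* $d_K$ of a complex Banach manifold is the largest pseudometric for which all holomorphic maps from $(\mathbb D,\rho)$ are nonexpanding.

Royden [17] proved that $d_K=d_T$ on the Teichmüller space of a closed surface. Gardiner [10] extended this to every $T(R)$, and Earle, Kra and Krushkal [8] gave a proof by holomorphic motions. The equality also holds on the fibre of $T(\mathbb D)\to AT(\mathbb D)$ over the origin, by a result of Earle, Gardiner and Lakic (see [13]).

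On $AT(R)$ the inequality $d_K\le d_{AT}$ is elementary, and Miyachi [16] proved that $d_K$ is complete. Whether $d_K=d_{AT}$ is the question left by [7] and [16]. We know of no answer in the literature, even for $R=\mathbb D$. We prove the equality for every $R$.

Our method comes from approximation theory. Axler, Berg, Jewell and Shields [4] constructed best compact approximants by repeated use of their *basic inequality*, which says that a correction placed sufficiently far out affects the norm through a maximum rather than a sum. Werner [18] related this inequality to $M$-ideals. Jayanarayanan and Siju [14] added a side constraint to the method. They merge two approximating nets, one obeying the constraint and the other the inequality, and then run the induction.

We follow that plan for the $M$-ideal $L_0(R)$ of $L(R)$, although we use none of the theorems of those papers. A holomorphic map into $AT(R)$ has one lift that is holomorphic but may leave $T(R)$, and another that stays in $T(R)$ but is only continuous. A nonlinear basic inequality allows us to merge them.

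Section 2 proves this inequality. Section 3 contains the lifting theorem (Theorem 3.3), the equality $d_K=d_{AT}$ (Theorem 3.4) and its infinitesimal form. It ends with an example showing that the lifting theorem fails for infinite dimensional domains.

## 2. A basic inequality for the Bers projection

For $\mu\in M(\mathbb D)$, let $w_\mu$ be the quasiconformal self-map of $\overline{\mathbb D}$ with coefficient $\mu$ that fixes $1$, $i$ and $-1$. We use the following classical facts.

**(F1)** ([15], [5]) The map $\Phi$ is holomorphic, and $\Phi(\gamma^*\mu)=\gamma^*\Phi(\mu)$ for $\gamma\in\operatorname{Aut}\mathbb D$. We have $\Phi(\mu)=\Phi(\nu)$ if and only if $w_\mu=w_\nu$ on $\partial\mathbb D$. Moreover, $T(R)=T(\mathbb D)\cap B(R)$.

**(F2)** ([1], [15]) For each $k<1$ there is $\eta(k)>0$ with the following property. If $\mu\in M(R)$, $\|\mu\|_\infty\le k$, $\phi\in B(R)$ and $\|\phi-\Phi(\mu)\|<\eta(k)$, then $\phi\in T(R)$. This is Ahlfors' univalence and extension criterion for the quasidisc $w^\mu(\mathbb D^*)$, combined with the last assertion of (F1).

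**(F3)** ([5]) Let $s(\Phi(\mu))$ be the Beltrami coefficient of the barycentric extension of $w_\mu|_{\partial\mathbb D}$. Then $s:T(R)\to M(R)$ is continuous, $\Phi\circ s=\mathrm{id}$, and $s(\gamma^*\phi)=\gamma^*s(\phi)$ for $\gamma\in\operatorname{Aut}\mathbb D$. Each $s(\phi)$ is a continuous function on $\mathbb D$. Its value at $0$ depends continuously on the boundary homeomorphism, in the uniform topology.

**(F4)** ([10], [8]) On $T(R)$ we have $d_K=d_T$. If $F:\mathbb D\to T(R)$ is holomorphic and $\Phi(\mu)=F(0)$, then there is a holomorphic $g:\mathbb D\to M(R)$ with $g(0)=\mu$ and $\Phi\circ g=F$.

The first three lemmas are of a kind familiar from [6] and [9]. We include proofs of the forms we need.

**Lemma 2.1.** *Let $k<1$ and $\varepsilon>0$. There are $\ell,\delta>0$ with the following property. If $a\in\mathbb D$, $\|\mu\|_\infty,\|\nu\|_\infty\le k$, and $|\mu-\nu|\le\delta$ almost everywhere on $\{z:\rho(z,a)\le\ell\}$, then*
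$$|e_a(\Phi(\mu)-\Phi(\nu))|\le\varepsilon .$$
*Consequently, if $\mu,\nu\in M(R)$ and $\mu-\nu\in L_0(R)$, then $\pi\Phi(\mu)=\pi\Phi(\nu)$.*

*Proof.* By Möbius invariance we may take $a=0$. Let $\mathcal S$ be the Beurling transform, which is an isometry of $L^2(\mathbb C)$. Choose $p>2$ with $k\|\mathcal S\|_{L^p\to L^p}<1$, and define $p_1$ by $1/p+1/p_1=1/2$.

The function $h_\mu=\bar\partial w^\mu$ is supported in $\overline{\mathbb D}$ and satisfies $h_\mu=\mu(1+\mathcal Sh_\mu)$. Its $L^p$ norm is bounded in terms of $k$, and $w^\mu(z)-z$ is its Cauchy transform (see [3, Chapter 5]). If $w^\mu(z)=z+b/z+\cdots$, then $b$ is the mean of $h_\mu$ over $\mathbb D$, and $e_0(\Phi(\mu))=-6b$. Now
$$h_\mu-h_\nu=\mu\,\mathcal S(h_\mu-h_\nu)+(\mu-\nu)(1+\mathcal Sh_\nu).$$
Hölder's inequality gives
$$(1-k)\|h_\mu-h_\nu\|_2\le\|\mu-\nu\|_{L^{p_1}(\mathbb D)}\,\|1+\mathcal Sh_\nu\|_{L^p(\mathbb D)}.$$
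Hence $|e_0(\Phi(\mu)-\Phi(\nu))|\le C_k\|\mu-\nu\|_{L^{p_1}(\mathbb D)}$. The right side is at most $\varepsilon$ when $\delta$ is small and $\ell$ is large.

For the last assertion, note that $q$ maps the ball of radius $\ell$ about $a$ outside any given compact set once $q(a)$ is far enough out in $R$. ∎

**Lemma 2.2.** *Suppose $\|\mu_n\|_\infty\le k<1$. After passing to a subsequence, there is $\mu\in M(\mathbb D)$ such that $w_{\mu_n}\to w_\mu$ uniformly on $\overline{\mathbb D}$ and $\Phi(\mu_n)\to\Phi(\mu)$ pointwise.*

*Proof.* By compactness of normalized quasiconformal maps, we may assume that $w_{\mu_n}\to w$ and $w^{\mu_n}\to W$ uniformly, where $w$ and $W$ are quasiconformal. The maps $w^{\mu_n}\circ w_{\mu_n}^{-1}$ are holomorphic on $\mathbb D$, so $W\circ w^{-1}$ is too. Thus $w$ and $W$ have the same coefficient $\mu$ on $\mathbb D$. Since $W$ is conformal on $\mathbb D^*$ and the normalizations pass to the limit, $w=w_\mu$ and $W=w^\mu$. The Schwarzian derivatives converge by Weierstrass' theorem. ∎

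**Lemma 2.3** (cf. [9]). *If $\phi,\psi\in T(R)$ and $\pi(\phi)=\pi(\psi)$, then $s(\phi)-s(\psi)\in L_0(R)$.*

*Proof.* Otherwise there are $c>0$ and points $a_n$, with $q(a_n)$ leaving every compact set, such that $|s(\phi)(a_n)-s(\psi)(a_n)|\ge c$. Choose $\gamma_n\in\operatorname{Aut}\mathbb D$ with $\gamma_n(0)=a_n$, and put
$$\mu_n=\gamma_n^*s(\phi)=s(\gamma_n^*\phi),\qquad \nu_n=\gamma_n^*s(\psi)=s(\gamma_n^*\psi).$$
Then $|\mu_n(0)-\nu_n(0)|\ge c$. Pass to a subsequence along which Lemma 2.2 gives limits $\mu$ and $\nu$.

For each $a\in\mathbb D$, the points $q(\gamma_n(a))$ leave every compact set. Therefore
$$|e_a(\Phi(\mu_n)-\Phi(\nu_n))|=|e_{\gamma_n(a)}(\phi-\psi)|\to0,$$
and so $\Phi(\mu)=\Phi(\nu)$. By (F1), $w_{\mu_n}$ and $w_{\nu_n}$ have the same uniform limit on $\partial\mathbb D$. By (F3), $\mu_n(0)-\nu_n(0)\to0$, a contradiction. ∎

We now come to the basic inequality. It says that a homotopy of Beltrami coefficients can be traversed slowly as one moves out to infinity in $R$. The function $\chi$ below plays the role of a quasicentral approximate unit [2].

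**Lemma 2.4.** *Let $\Lambda$ be a compact metric space, and let $\mu:[0,1]\times\Lambda\to M(R)$ be continuous, with $\|\mu(u,\lambda)\|_\infty\le k<1$. Let $\varepsilon>0$, and let $E\subset R$ be compact. Then there are a $\Gamma$-invariant function $\chi:\mathbb D\to[0,1]$ vanishing on $q^{-1}(E)$ and a continuous map $\nu:\Lambda\to M(R)$ such that, for all $\lambda\in\Lambda$ and $a\in\mathbb D$,*
$$\|\nu(\lambda)\|_\infty\le k,\qquad \pi\Phi(\nu(\lambda))=\pi\Phi(\mu(1,\lambda)),$$
*and*
$$\big|e_a\big(\Phi(\nu(\lambda))-\Phi(\mu(\chi(a),\lambda))\big)\big|\le\varepsilon. \tag{2.1}$$

*Proof.* Take $\ell$ and $\delta$ from Lemma 2.1. Choose $N$ so that $\|\mu(u,\lambda)-\mu(u',\lambda)\|_\infty\le\delta$ whenever $|u-u'|\le1/N$. Let $D(a)$ be the hyperbolic distance from $q(a)$ to a fixed point of $R$, and choose $D_0$ with $D\le D_0$ on $q^{-1}(E)$. Define
$$\chi(a)=\frac1N\min\Big\{N,\ \max\Big\{0,\Big\lceil\frac{D(a)-D_0}{\ell}\Big\rceil\Big\}\Big\},\qquad \nu(\lambda)=\sum_{j=0}^N\mathbf 1_{\{\chi=j/N\}}\,\mu(j/N,\lambda).$$

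The level sets of $\chi$ are $\Gamma$-invariant. Hence $\nu(\lambda)\in M(R)$, with norm at most $k$, and $\nu$ is continuous. Since $\chi=1$ outside a compact subset of $R$, we have $\nu(\lambda)-\mu(1,\lambda)\in L_0(R)$. By Lemma 2.1, these two coefficients have the same image under $\pi\Phi$.

If $\rho(z,a)\le\ell$, then $|\chi(z)-\chi(a)|\le1/N$. Thus $|\nu(\lambda)-\mu(\chi(a),\lambda)|\le\delta$ almost everywhere on the ball of radius $\ell$ about $a$, and Lemma 2.1 gives (2.1). ∎

**Remark 2.5.** If $E$ is large enough, (2.1) implies
$$\|\Phi(\nu(\lambda))\|\le2\varepsilon+\max\Big\{\|\Phi(\mu(0,\lambda))\|,\ \max_u\|\pi\Phi(\mu(u,\lambda))\|\Big\}.$$
This has the form of the inequalities in [4], [14] and [18]. We shall need the pointwise version (2.1).

## 3. Holomorphic lifting and the Kobayashi distance of $AT(R)$

Until the end of the proof of Theorem 3.3, we fix a bounded convex domain $\Omega\subset\mathbb C^d$ containing $0$, a holomorphic map $f:\Omega\to AT(R)$, and a point $\tau\in T(R)$ with $\pi(\tau)=f(0)$. Note that $t\overline\Omega\subset\Omega$ for $0\le t<1$. We begin with the two lifts that are to be merged.

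**Lemma 3.1.**

1. *There is a holomorphic $G:\Omega\to B(R)$ with $G(0)=\tau$ and $\pi\circ G=f$.*
2. *There is a continuous $m:\Omega\to M(R)$ such that $m(\lambda)-s(\phi)\in L_0(R)$ whenever $\phi\in T(R)$ and $\pi(\phi)=f(\lambda)$. In particular, $\pi\circ\Phi\circ m=f$.*

*Proof.* (1) If $\Omega=\mathbb D$, lift each Taylor coefficient of $f$ to an element of at most twice its norm. In general, we use two results of Grothendieck [12]: $\mathcal O(\Omega,X)=\mathcal O(\Omega)\widehat\otimes X$ for each Banach space $X$, and the completed projective tensor product preserves surjections of Fréchet spaces. Adding a constant from $B_0(R)$ arranges that $G(0)=\tau$.

(2) Given $\lambda_0\in\Omega$, choose $\tau_0\in T(R)$ over $f(\lambda_0)$. Since $T(R)$ is open, the map $\lambda\mapsto\tau_0+G(\lambda)-G(\lambda_0)$ is a lift of $f$ into $T(R)$ near $\lambda_0$. Take a locally finite partition of unity $(\beta_i)$ subordinate to the domains of such local lifts $g_i$, and put
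$$m=\sum_i\beta_i\,(s\circ g_i).$$
This map is continuous and takes values in the convex set $M(R)$. The assertions follow from Lemmas 2.3 and 2.1. ∎

For $0\le t<1$, a *$t$-lift* will mean a holomorphic map $F:r\Omega\to T(R)$, for some $r>1$ with $tr<1$, such that $F(0)=\tau$ and $\pi F(\lambda)=f(t\lambda)$. The constant map $\tau$ is a $0$-lift. The next lemma is the inductive step.

**Lemma 3.2.** *Let $0\le t<t'<1$, let $F$ be a $t$-lift, let $\varepsilon>0$, and let $E\subset R$ be compact. There is a $t'$-lift $F'$ such that each $a\in\mathbb D$ satisfies at least one of the following.*

*(i) $|e_a(F'(\lambda)-F(\lambda))|\le\varepsilon$ for all $\lambda\in\Omega$.*

*(ii) For some $v\in[t,t']$, we have $|e_a(F'(\lambda)-G(v\lambda))|\le\varepsilon$ for all $\lambda\in\Omega$.*

*Moreover, (i) holds whenever $q(a)\in E$.*

*Proof.* Choose $1<r_1<r_2$ so that $t'r_2<1$ and $\Lambda=r_2\overline\Omega$ lies in the domain of $F$.

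**Step 1: a homotopy.** Put $\theta(u)=t$ for $0\le u\le\frac12$, and $\theta(u)=t+(2u-1)(t'-t)$ for $\frac12\le u\le1$. For $\lambda\in\Lambda$, define
$$\mu(u,\lambda)=\begin{cases}(1-2u)\,s(F(\lambda))+2u\,m(t\lambda),&0\le u\le\frac12,\\[2pt] m(\theta(u)\lambda),&\frac12\le u\le1.\end{cases}$$
This is a continuous map of a compact set into $M(R)$, so its norm is bounded by some $k<1$. By Lemmas 3.1 and 2.1,
$$\Phi(\mu(0,\lambda))=F(\lambda),\qquad \pi\Phi(\mu(u,\lambda))=f(\theta(u)\lambda). \tag{3.1}$$

Let $\mathsf b$ be the Bergman kernel of $r_2\Omega$, and put
$$C=\sup_{\lambda\in r_1\Omega}\int_{r_2\Omega}|\mathsf b(\lambda,\zeta)|\,dV(\zeta).$$
This is finite by the Cauchy–Schwarz inequality, because $r_1\Omega$ is relatively compact in $r_2\Omega$. Fix $\varepsilon'>0$ with
$$(4C+2)\varepsilon'<\min\{\varepsilon,\eta(k)\}. \tag{3.2}$$

**Step 2: an almost holomorphic lift.** By (3.1), the elements $\Phi(\mu(u,\lambda))-G(\theta(u)\lambda)$ lie in $B_0(R)$, and they form a norm compact set. Hence there is a compact set $E'\supset E$ such that
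$$\big|e_a\big(\Phi(\mu(u,\lambda))-G(\theta(u)\lambda)\big)\big|\le\varepsilon'\qquad(q(a)\notin E',\ u\in[0,1],\ \lambda\in\Lambda). \tag{3.3}$$

Apply Lemma 2.4 with $\varepsilon'$ and $E'$ to obtain $\chi$ and $\nu$. Put $\Psi=\Phi\circ\nu$. Then $\Psi$ is continuous on $\Lambda$ and $\pi\Psi(\lambda)=f(t'\lambda)$. For $a\in\mathbb D$, define
$$h_a(\lambda)=\begin{cases}e_a(F(\lambda)),&\chi(a)=0,\\[2pt] e_a\big(G(\theta(\chi(a))\lambda)\big),&\chi(a)>0.\end{cases}$$
Each $h_a$ is holomorphic near $\Lambda$, and $h_a(0)=e_a(\tau)$. If $\chi(a)>0$, then $q(a)\notin E'$. So (2.1), (3.1) and (3.3) give, in both cases,
$$|e_a(\Psi(\lambda))-h_a(\lambda)|\le2\varepsilon'\qquad(a\in\mathbb D,\ \lambda\in\Lambda). \tag{3.4}$$

**Step 3: a holomorphic lift.** Define the holomorphic map $H:r_2\Omega\to B(R)$ by the Bochner integral
$$H(\lambda)=\int_{r_2\Omega}\mathsf b(\lambda,\zeta)\Psi(\zeta)\,dV(\zeta).$$
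The kernel reproduces bounded holomorphic maps with values in any Banach space. Applying $\pi$ therefore gives $\pi H(\lambda)=f(t'\lambda)$. Applying $e_a$ and using (3.4) gives
$$|e_a(H(\lambda))-h_a(\lambda)|\le2C\varepsilon'\qquad(a\in\mathbb D,\ \lambda\in r_1\Omega).$$
In particular, $\tau-H(0)$ belongs to $B_0(R)$ and has norm at most $2C\varepsilon'$.

Put $F'=H+\tau-H(0)$ on $r_1\Omega$. Then $F'(0)=\tau$, $\pi F'(\lambda)=f(t'\lambda)$, and
$$|e_a(F'(\lambda))-h_a(\lambda)|\le4C\varepsilon'\qquad(a\in\mathbb D,\ \lambda\in r_1\Omega). \tag{3.5}$$
By (3.2), (3.4) and (3.5),
$$\|F'(\lambda)-\Phi(\nu(\lambda))\|\le(4C+2)\varepsilon'<\eta(k).$$
Since $\|\nu(\lambda)\|_\infty\le k$, fact (F2) shows that $F'(\lambda)\in T(R)$. Thus $F'$ is a $t'$-lift.

Finally, (3.5) yields (i) when $\chi(a)=0$, which includes the case $q(a)\in E$. It yields (ii) when $\chi(a)>0$. ∎

We can now prove the lifting theorem. As in [4] and [14], we make infinitely many corrections, each farther out than the last, with summable errors.

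**Theorem 3.3.** *Let $R$ be a hyperbolic Riemann surface, and let $\Omega\subset\mathbb C^d$ be a bounded convex domain containing $0$. Let $f:\Omega\to AT(R)$ be holomorphic, and let $\tau\in T(R)$ satisfy $\pi(\tau)=f(0)$. Then there is a holomorphic map $F:\Omega\to T(R)$ with $F(0)=\tau$ and $\pi\circ F=f$.*

*Proof.* Put $t_n=1-2^{-n}$ for $n\ge0$, and let $E_n$ be the closed ball of radius $n$ about a fixed point of $R$. Start with $F_0=\tau$. Given the $t_n$-lift $F_n$, apply Lemma 3.2 with $t'=t_{n+1}$, $\varepsilon=2^{-n-1}$ and $E=E_n$ to obtain a $t_{n+1}$-lift $F_{n+1}$.

**The limit is holomorphic.** By (i), the functions $e_a(F_n(\lambda))$ converge uniformly in $\lambda\in\Omega$ and locally uniformly in $a\in\mathbb D$. Since $T(R)$ is bounded, their limit is $e_a(F(\lambda))$ for a bounded map $F:\Omega\to B(R)$ with $F(0)=\tau$. Each $e_a\circ F$ is holomorphic, and the functionals $e_a$ are norming. Hence $F$ is holomorphic.

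**The limit takes values in $T(R)$.** Fix $\lambda\in\Omega$. By (F4), $d_T(\tau,F_n(\lambda))$ is at most the Kobayashi distance from $0$ to $\lambda$ in $\Omega$, for every $n$. Thus $F_n(\lambda)=\Phi(\mu_n)$ for some $\mu_n$ with $\sup_n\|\mu_n\|_\infty<1$. By Lemma 2.2 and (F1),
$$F(\lambda)\in T(\mathbb D)\cap B(R)=T(R).$$

**The limit lifts $f$.** Fix $\lambda\in\Omega$, and put
$$\omega_n=\max_{t_n\le v\le1}\|G(v\lambda)-G(\lambda)\|,\qquad c_j(a)=|e_a(F_j(\lambda)-G(\lambda))|.$$
Then $\omega_n\to0$. For $j\ge n$ and every $a\in\mathbb D$, the alternatives (i) and (ii) give
$$c_{j+1}(a)\le2^{-j-1}+\max\{c_j(a),\omega_n\}. \tag{3.6}$$

Since $F_n(\lambda)-G(t_n\lambda)\in B_0(R)$, we have $c_n(a)\le\omega_n+2^{-n}$ whenever $q(a)$ lies outside a suitable compact set. For such $a$, iterating (3.6) and passing to the limit gives
$$|e_a(F(\lambda)-G(\lambda))|\le\omega_n+2^{1-n}.$$
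As $n$ is arbitrary, $F(\lambda)-G(\lambda)\in B_0(R)$. Therefore $\pi F(\lambda)=f(\lambda)$. ∎

The main result follows.

**Theorem 3.4.** *For every hyperbolic Riemann surface $R$, the Kobayashi distance of $AT(R)$ equals the asymptotic Teichmüller distance $d_{AT}$.*

*Proof.* Let $f:\mathbb D\to AT(R)$ be holomorphic, and let $F$ be a lift given by Theorem 3.3. Since $\|\cdot\|_e\le\|\cdot\|_\infty$, fact (F4) gives
$$d_{AT}(f(\lambda),f(\lambda'))\le d_T(F(\lambda),F(\lambda'))\le\rho(\lambda,\lambda'). \tag{3.7}$$
By the maximality of the Kobayashi distance, $d_{AT}\le d_K$.

For the known reverse inequality, let $x=\pi\Phi(\mu)$ and $y=\pi\Phi(\nu)$, and take $c$ with $\|[\mu,\nu]\|_e<c<1$. Choose a compact set $E\subset R$ outside which $|[\mu,\nu]|\le c$ almost everywhere. Let $\nu'$ equal $\mu$ on $q^{-1}(E)$ and $\nu$ elsewhere. Then $\pi\Phi(\nu')=y$ by Lemma 2.1. Since $\pi$ is holomorphic, (F4) gives
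$$d_K(x,y)\le d_T(\Phi(\mu),\Phi(\nu'))\le\tanh^{-1}c .$$
Taking the infimum over $c$, $\mu$ and $\nu$ gives $d_K\le d_{AT}$. ∎

**Corollary 3.5.** *Every biholomorphic map between asymptotic Teichmüller spaces preserves $d_{AT}$. Every holomorphic isometric embedding $\mathbb D\to AT(R)$ lifts to a holomorphic isometric embedding $\mathbb D\to T(R)$.*

*Proof.* The first assertion follows from Theorem 3.4. For the second, note that both inequalities in (3.7) become equalities when $f$ is an isometry. ∎

We next give the infinitesimal statement. Recall that the Kobayashi–Royden metric $\kappa(x;v)$ of $AT(R)$ is the infimum of the numbers $c>0$ for which some holomorphic $f:\mathbb D\to AT(R)$ satisfies $f(0)=x$ and $cf'(0)=v$.

**Corollary 3.6.** *Let $\mu\in M(R)$ and $x=\pi\Phi(\mu)$. Every holomorphic $f:\mathbb D\to AT(R)$ with $f(0)=x$ has the form $\pi\circ\Phi\circ g$, where $g:\mathbb D\to M(R)$ is holomorphic and $g(0)=\mu$. Moreover,*
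$$\kappa(x;v)=\inf\Big\{\Big\|\frac{\xi}{1-|\mu|^2}\Big\|_\infty:\ \xi\in L(R),\ \pi\big(d\Phi_\mu(\xi)\big)=v\Big\}.$$

*Proof.* The first assertion combines Theorem 3.3 with (F4).

Suppose that $cf'(0)=v$. Then $\xi=cg'(0)$ satisfies $\pi(d\Phi_\mu(\xi))=v$. The Schwarz lemma, applied to $\lambda\mapsto[g(\lambda),\mu]$, gives $\|\xi/(1-|\mu|^2)\|_\infty\le c$.

Conversely, suppose that $\pi(d\Phi_\mu(\xi))=v$ and $c>\|\xi/(1-|\mu|^2)\|_\infty$. Put
$$\sigma=\frac{\xi}{c(1-|\mu|^2)},\qquad g(\lambda)=\frac{\mu+\lambda\sigma}{1+\lambda\bar\mu\sigma}.$$
Then $g:\mathbb D\to M(R)$ is holomorphic, $g(0)=\mu$ and $cg'(0)=\xi$. The disc $\pi\circ\Phi\circ g$ shows that $\kappa(x;v)\le c$. ∎

We close with a standard observation. It shows that Theorem 3.3 cannot be obtained by composing $f$ with holomorphic sections of $\pi$, and that the theorem fails when $\Omega$ is replaced by a small ball of $B(R)/B_0(R)$.

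**Example 3.7.** The map $\pi:T(\mathbb D)\to AT(\mathbb D)$ has no local holomorphic section.

*Proof.* The derivative of such a section would be a bounded linear right inverse of $\pi$. There would then be a bounded projection $P$ of $B(\mathbb D)$ onto $B_0(\mathbb D)$.

Identify $\phi\in B(\mathbb D)$ with the function $z^{-4}\phi(1/z)=\sum_Nc_N(\phi)z^N$ on $\mathbb D$. Define
$$J\xi=\sum_{n\ge1}\xi_n4^nz^{2^n}\quad(\xi\in\ell_\infty),\qquad Q\phi=\big(4^{-n}c_{2^n}(\phi)\big)_{n\ge1}.$$
Since $\sum_n4^nr^{2^n}\le4\sum_NNr^N\le4(1-r)^{-2}$, the operator $J:\ell_\infty\to B(\mathbb D)$ is bounded, and it maps $c_0$ into $B_0(\mathbb D)$. By Cauchy's estimate on $|z|=1-2^{-n}$, the operator $Q:B(\mathbb D)\to\ell_\infty$ is bounded, and it maps $B_0(\mathbb D)$ into $c_0$.

As $QJ=\mathrm{id}$, the operator $QPJ$ would be a bounded projection of $\ell_\infty$ onto $c_0$. By Phillips' theorem, no such projection exists. ∎

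## References

[1] L. V. Ahlfors, *Quasiconformal reflections*, Acta Math. 109 (1963), 291–301.

[2] W. Arveson, *Notes on extensions of $C^*$-algebras*, Duke Math. J. 44 (1977), 329–355.

[3] K. Astala, T. Iwaniec and G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.

[4] S. Axler, I. D. Berg, N. Jewell and A. Shields, *Approximation by compact operators and the space $H^\infty+C$*, Ann. of Math. 109 (1979), 601–612.

[5] A. Douady and C. J. Earle, *Conformally natural extension of homeomorphisms of the circle*, Acta Math. 157 (1986), 23–48.

[6] C. J. Earle, F. P. Gardiner and N. Lakic, *Asymptotic Teichmüller space, Part I: The complex structure*, Contemp. Math. 256 (2000), 17–38.

[7] C. J. Earle, F. P. Gardiner and N. Lakic, *Asymptotic Teichmüller space, Part II: The metric structure*, Contemp. Math. 355 (2004), 187–219.

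[8] C. J. Earle, I. Kra and S. L. Krushkal, *Holomorphic motions and Teichmüller spaces*, Trans. Amer. Math. Soc. 343 (1994), 927–948.

[9] C. J. Earle, V. Markovic and D. Saric, *Barycentric extension and the Bers embedding for asymptotic Teichmüller space*, Contemp. Math. 311 (2002), 87–105.

[10] F. P. Gardiner, *Approximation of infinite dimensional Teichmüller spaces*, Trans. Amer. Math. Soc. 282 (1984), 367–383.

[11] F. P. Gardiner and D. P. Sullivan, *Symmetric structures on a closed curve*, Amer. J. Math. 114 (1992), 683–736.

[12] A. Grothendieck, *Produits tensoriels topologiques et espaces nucléaires*, Mem. Amer. Math. Soc. 16 (1955).

[13] J. Hu, Y. Jiang and Z. Wang, *Kobayashi's and Teichmüller's metrics on the Teichmüller space of symmetric circle homeomorphisms*, Acta Math. Sin. (Engl. Ser.) 27 (2011), 617–624.

[14] C. R. Jayanarayanan and S. Siju, *Ball proximinality of $M$-ideals of compact operators*, arXiv preprint, 2020.

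[15] O. Lehto, *Univalent Functions and Teichmüller Spaces*, Graduate Texts in Mathematics 109, Springer, 1987.

[16] H. Miyachi, *On invariant distances on asymptotic Teichmüller spaces*, Proc. Amer. Math. Soc. 134 (2006), 1917–1925.

[17] H. L. Royden, *Automorphisms and isometries of Teichmüller space*, Ann. of Math. Studies 66 (1971), 369–383.

[18] D. Werner, *$M$-ideals and the "basic inequality"*, J. Approx. Theory 76 (1994), 21–30.
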